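\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Fourth-order comparison of convolutions]{Fourth-order comparison of high temperature and finite free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein\"avaara conjectured that, for test functions $f$ with $f^{(4)}\ge0$, the high temperature convolution decreases as it moves from classical to free convolution, and that finite free convolution lies below free convolution. We prove the first conjecture for all compactly supported measures when a second divided difference of $f'$ is operator monotone. This includes logarithmic potentials, and rests on a monotonicity theorem for Dirichlet averages of concave functions. With no restriction on $f$, we prove both conjectures for pairs of two-point measures, and the second for rank one perturbations of an arbitrary polynomial. The conjectures in full generality are not settled here.
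\end{abstract}

\maketitle

\section{Introduction and definitions}

According to Hein\"avaara \cite{H}, the free convolution of two compactly supported probability measures is dominated by their classical convolution:
\[
\mu\boxplus\nu\prec\mu*\nu .
\]
Here $\mu\prec\nu$ means that $\int f\,d\mu\le\int f\,d\nu$ for all $f\in C^4(\RR)$ with $f^{(4)}\ge0$. Arizmendi and Johnston \cite{AJ} had obtained the inequality for $f(x)=-\log|z-x|$, with $z$ outside the sum of the convex hulls of the supports. This note concerns two other convolutions which are expected to fit into the same order.

Unless stated otherwise, measures are compactly supported probability measures on $\RR$. We write $[A(\mu),B(\mu)]$ for the convex hull of the support of $\mu$, and for $z>B(\mu)$ we put
\[
U_\mu(z)=\int\log(z-x)\,\mu(dx),\qquad G_\mu(z)=U_\mu'(z).
\]
For $c>0$, let $\M_c\mu$ be the law of the mean of a Dirichlet process with parameter measure $c\mu$. Its support has convex hull $[A(\mu),B(\mu)]$, and it is characterized by the Markov--Krein relation (see \cite{LR})
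\begin{equation}\label{MK}
\int(z-x)^{-c}\,\M_c\mu(dx)=e^{-cU_\mu(z)},\qquad z>B(\mu).
\end{equation}

\begin{definition}
The \emph{high temperature convolution} $\mu\oplus_c\nu$ is determined by
$\M_c(\mu\oplus_c\nu)=\M_c\mu*\M_c\nu$.
\end{definition}

This operation comes from \cite{MP,BCG}. Mergny \cite{M} proved that $\mu\oplus_c\nu$ exists as a probability measure for every $c>0$. Its moments tend to those of $\mu*\nu$ as $c\to0$ and to those of $\mu\boxplus\nu$ as $c\to\infty$ \cite{MP,BCG}, so we set $\oplus_0=*$ and $\oplus_\infty=\boxplus$. The supports stay in a fixed compact interval, and therefore inequalities proved for $0<c<\infty$ extend to these endpoints. Expansion of \eqref{MK} shows that the mean, the variance and the third central moment are additive under $\oplus_c$. Thus the first three moments of $\mu\oplus_c\nu$ do not depend on $c$.

\begin{definition}
For $p(z)=\prod_{i=1}^d(z-a_i)$ and $q(z)=\prod_{i=1}^d(z-b_i)$ with real roots, the \emph{finite free convolution} is
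\begin{equation}\label{FF}
(p\boxplus_dq)(z)=\frac1{d!}\sum_{\pi\in S_d}\prod_{i=1}^d(z-a_i-b_{\pi(i)}).
\end{equation}
\end{definition}

This polynomial has real roots, see \cite{MSS}. We denote by $\mu_p$ the empirical distribution of the roots of $p$. The extensions conjectured in \cite[Conjectures 5.2 and 5.3]{H} are, in our notation,
\begin{align}
\mu_{p\boxplus_dq}&\prec\mu_p\boxplus\mu_q,\label{C-finite}\\
\mu\oplus_{c'}\nu&\prec\mu\oplus_c\nu\qquad(0\le c<c'\le\infty).\label{C-high}
\end{align}
It is noted in \cite{H} that \eqref{C-high} holds to leading order. Evidence for \eqref{C-finite} includes the bounds on extreme roots in \cite{MSS}, and the inequality $(p\boxplus_dq)^2\ge p^2\boxplus_{2d}q^2$ of Kunisky, Spielman and Yu \cite{KSY}. A different question from \cite{H} was answered by Soong \cite{S}, who showed that $\mu\prec\mu'$ implies $\mu\boxplus\nu\prec\mu'\boxplus\nu$.

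We do not prove \eqref{C-finite} or \eqref{C-high} in full. Our main result, Theorem \ref{T-log}, establishes \eqref{C-high} for logarithmic potentials, for arbitrary $\mu,\nu$ and over the whole range of $c$. The comparison of its two endpoints is the inequality of \cite{AJ}. Theorem \ref{T-op} deduces the operator monotone version of \eqref{C-high}. In Theorems \ref{T-rank} and \ref{T-two} we admit all test functions and restrict the measures instead.

\section{Dirichlet averages of concave functions}

Fix $\alpha>0$. For a function $\psi$ on $(0,\infty)$, define
\begin{equation}\label{Tc}
T_c^\alpha\psi=-\frac1c\log\left(\frac{c^{c\alpha}}{\Gamma(c\alpha)}\int_0^\infty e^{-c\psi(x)}x^{c\alpha-1}\,dx\right).
\end{equation}
When $\psi(x)=\lambda x+\eta$ with $\lambda>0$, this equals $\eta+\alpha\log\lambda$ for every $c$. The next result says in which direction concavity moves it. It is an inequality of Berwald type \cite{B}. The method of proof, a differential inequality for the size of level sets, is the one used for holomorphic functions by Nicola and Tilli \cite{NT} and Kulikov \cite{K}.

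\begin{proposition}\label{P-one}
Suppose $\psi$ is concave on $(0,\infty)$ and $\psi(x)\ge\kappa x-C$ for some $\kappa>0$ and $C\in\RR$. Then $c\mapsto T_c^\alpha\psi$ is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
We may assume that $\psi$ is real analytic. Indeed, if $N$ is standard normal, the functions $\E\psi(xe^{\eps N})$ are analytic and concave, satisfy the same lower bound, and converge pointwise to $\psi$ as $\eps\to0$. Dominated convergence then applies to \eqref{Tc}.

Put $h(s)=\alpha s-\psi(e^s)$, and let $m(t)$ be the Lebesgue measure of $\{h>t\}$. The function $h$ is analytic and tends to $-\infty$ at both ends of $\RR$. Hence $m$ is finite and continuous, and the critical values of $h$ form a discrete set.

Let $t<\max h$ be a regular value, and let $(s_1,s_2)$ be a component of $\{h>t\}$, of length $\ell$. Since $\psi(e^{s_2})-\psi(e^{s_1})=\alpha\ell$, concavity gives
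\[
\psi'(e^{s_1})\ge\frac{\alpha\ell}{e^{s_2}-e^{s_1}}\ge\psi'(e^{s_2}).
\]
Consequently,
\begin{align*}
0<h'(s_1)&\le u(\ell):=\alpha\Big(1-\frac{\ell}{e^\ell-1}\Big),\\
0<-h'(s_2)&\le v(\ell):=\alpha\Big(\frac{\ell}{1-e^{-\ell}}-1\Big).
\end{align*}
Both $u$ and $v$ are increasing, and $\ell\le m(t)$. Therefore
\begin{equation}\label{level}
-m'(t)=\sum_{s:\,h(s)=t}\frac1{|h'(s)|}\ge\frac1{u(m(t))}+\frac1{v(m(t))}.
\end{equation}

For $h_0(s)=\alpha s-e^s$, the corresponding function $m_0$ satisfies \eqref{level} with equality. It is a decreasing bijection of $(-\infty,\max h_0)$ onto $(0,\infty)$. So \eqref{level} says that $m_0^{-1}(m(t))-t$ is nondecreasing for $t<\max h$. Since $m(t)=0$ for $t\ge\max h$, for each real $\eta$ the difference
\[
\Delta(t)=m(t)-m_0(t+\eta)
\]
changes sign at most once, and only from positive to negative.

Take $0<c<c'$ and $\eta=T_c^\alpha\psi$. Then $\int e^{ch}ds=\int e^{c(h_0-\eta)}ds$. As $\int e^{ch}ds=c\int e^{ct}m(t)\,dt$, this reads $\int e^{ct}\Delta(t)\,dt=0$. Hence there is a real $t_*$ with $\Delta\ge0$ to its left and $\Delta\le0$ to its right. It follows that
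\[
\int e^{c't}\Delta(t)\,dt\le e^{(c'-c)t_*}\int e^{ct}\Delta(t)\,dt=0,
\]
which means that $T_{c'}^\alpha\psi\ge\eta$.
\end{proof}

To pass to several variables we remove them one at a time, as in Gurvits' proof of the van der Waerden inequality \cite{G}.

\begin{theorem}\label{T-Dir}
Let $\alpha_1,\dots,\alpha_n>0$ have sum one, and let $W_c$ have the Dirichlet distribution with parameters $(c\alpha_1,\dots,c\alpha_n)$. If $\varphi$ is positive, continuous and concave on the closed probability simplex, then
\[
c\mapsto\big(\E\,\varphi(W_c)^{-c}\big)^{-1/c}
\]
is nondecreasing on $(0,\infty)$.
\end{theorem}

\begin{proof}
Extend $\varphi$ to $(0,\infty)^n$ by homogeneity of degree one. The extension is concave and is at least $\kappa\sum x_i$ for some $\kappa>0$. Integration along rays gives
\begin{equation}\label{rays}
\E\,\varphi(W_c)^{-c}=\int_{(0,\infty)^n}e^{-c\varphi(x)}\prod_{i=1}^n\frac{c^{c\alpha_i}x_i^{c\alpha_i-1}}{\Gamma(c\alpha_i)}\,dx.
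\end{equation}
Set $\varphi_0^c=\varphi$ and $\varphi_j^c=T_c^{\alpha_j}\varphi_{j-1}^c$, with the operator acting on $x_j$. By \eqref{rays}, the quantity in the theorem is $\exp\varphi_n^c$.

The operators \eqref{Tc} preserve pointwise order. In particular, $\varphi_j^c\ge\kappa\sum_{i>j}x_i-C_j$ for some constants $C_j$. They also preserve concavity in the remaining variables, since an integral of log-convex functions is log-convex by H\"older's inequality. Thus Proposition \ref{P-one} applies at each step. If $c<c'$ and $\varphi_{j-1}^c\le\varphi_{j-1}^{c'}$, then
\[
\varphi_j^c\le T_c^{\alpha_j}\varphi_{j-1}^{c'}\le T_{c'}^{\alpha_j}\varphi_{j-1}^{c'}=\varphi_j^{c'}.
\]
Induction on $j$ completes the proof.
\end{proof}

\section{Monotonicity in the parameter}

\subsection{Logarithmic potentials}
The Cauchy--Schwarz inequality gives $G_\nu'+G_\nu^2\le0$ on $(B(\nu),\infty)$. This is the inequality behind the parametrization of a one-sided Cauchy--Stieltjes kernel family by its mean \cite[Section 2]{BH}. We use it in the following form:
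\begin{equation}\label{concave}
e^{U_\nu}\ \text{ is concave on }(B(\nu),\infty).
\end{equation}

\begin{theorem}\label{T-log}
For any measures $\mu_1,\dots,\mu_r$ and any real $z$ outside $[\sum A(\mu_j),\sum B(\mu_j)]$, the function
\[
c\mapsto\int\log|z-x|\,(\mu_1\oplus_c\dots\oplus_c\mu_r)(dx)
\]
is nondecreasing on $[0,\infty]$.
\end{theorem}

\begin{proof}
By reflection, it suffices to take $z$ to the right of the interval. Consider first two measures $\mu,\nu$. If $X_c$ has law $\M_c\mu$, then \eqref{MK} gives
\begin{equation}\label{cond}
U_{\mu\oplus_c\nu}(z)=-\frac1c\log\E\,e^{-cU_\nu(z-X_c)}.
\end{equation}
For $\mu=\sum\alpha_i\delta_{a_i}$ we can take $X_c=\sum a_iW_{c,i}$. By \eqref{concave}, the function $\varphi(w)=\exp U_\nu(z-\sum a_iw_i)$ satisfies the assumptions of Theorem \ref{T-Dir}. So \eqref{cond} is nondecreasing in $c$.

A general $\mu$ is a weak limit of finitely supported measures on $[A(\mu),B(\mu)]$. The moments of $X_c$ are polynomials in those of $\mu$, so \eqref{cond} passes to the limit.

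Finally, \eqref{cond} increases when $U_\nu$ does. Write $\nu_c=\mu_2\oplus_c\dots\oplus_c\mu_r$. By induction on $r$, for $0<c<c'<\infty$,
\[
U_{\mu_1\oplus_c\nu_c}(z)\le U_{\mu_1\oplus_c\nu_{c'}}(z)\le U_{\mu_1\oplus_{c'}\nu_{c'}}(z).\qedhere
\]
\end{proof}

\subsection{Operator monotone test functions}
The condition $f^{(4)}\ge0$ says that the divided difference
\begin{equation}\label{dd}
g(x)=\frac{f'(x)-f'(x_0)-f''(x_0)(x-x_0)}{(x-x_0)^2}
\end{equation}
is nondecreasing for every $x_0$. We obtain \eqref{C-high} when this is strengthened to operator monotonicity.

\begin{theorem}\label{T-op}
Let $I$ be an open interval containing $[A(\mu)+A(\nu),B(\mu)+B(\nu)]$, and let $f\in C^4(I)$. Suppose that for some $x_0\in I$ the function \eqref{dd} is operator monotone on $I$. Then $c\mapsto\int f\,d(\mu\oplus_c\nu)$ is nonincreasing on $[0,\infty]$.
\end{theorem}

\begin{proof}
After a translation, $x_0=0$. By Loewner's theorem \cite[Chapter V]{Bh},
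\[
g(x)=g(0)+\int\frac{x}{1-\theta x}\,\rho(d\theta),
\]
where $\rho$ is a finite positive measure on the compact set of those $\theta$ for which $1-\theta x>0$ throughout $I$. Hence $f$ differs from $\int f_\theta\,\rho(d\theta)$ by a polynomial of degree at most three, where
\[
f_\theta(x)=\int_0^x\frac{s^3\,ds}{1-\theta s}.
\]
For $\theta\ne0$, the function $f_\theta$ differs from $-\theta^{-4}\log|\theta^{-1}-x|$ by another such polynomial. The first three moments do not depend on $c$, so Theorem \ref{T-log} proves the assertion for $f_\theta$. It does so for all sufficiently small $\theta\ne0$, and a limit covers $f_0$. Integration with respect to $\rho$ finishes the proof.
\end{proof}

\begin{remark}
For measures on $(0,\infty)$, the conclusion holds whenever $f^{(4)}(x)=x^{s-4}$ with $0\le s\le4$. Indeed, for $0<s<4$ this derivative is a positive multiple of $\int_0^\infty t^{s-1}(x+t)^{-4}dt$, a mixture of the fourth derivatives of $-\log(x+t)$. Thus the moment of order $s$ is nondecreasing in $c$ for $s\in[0,1]\cup[2,3]$, and nonincreasing for $s\in[1,2]\cup[3,4]$. The integral of $x\log x$ is nonincreasing.
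\end{remark}

\section{Perturbations of rank one}

We now return to arbitrary test functions. Let $\nu=\eps\delta_x+(1-\eps)\delta_y$, and for a polynomial $f$ put
\[
\Phi(\eps,x,y)=\int f\,d(\mu\boxplus\nu).
\]
This is a polynomial in its three arguments. Although free convolution is not linear in $\nu$, the function $\Phi$ satisfies a linear equation.

\begin{proposition}\label{P-pde}
For every measure $\mu$ and polynomial $f$,
\begin{equation}\label{pde}
\eps(1-\eps)\,\partial_\eps^2\Phi=(x-y)^2\,\partial_x\partial_y\Phi.
\end{equation}
\end{proposition}

\begin{proof}
Take $z$ large and write $U=U_{\mu\boxplus\nu}(z)$, $G=G_{\mu\boxplus\nu}(z)$. Let $R$ be the $R$-transform of $\mu$, and set $\omega=z-R(G)$. Additivity of $R$-transforms \cite{V} gives $G=G_\nu(\omega)$, and thus
\begin{equation}\label{sub}
z=\omega+R(G_\nu(\omega)).
\end{equation}
We have
\[
U=U_\nu(\omega)+GR(G)-\int_0^GR(w)\,dw,
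\]
because both sides have $z$-derivative $G$ and are $\log z+o(1)$ at infinity.

Let $\lambda$ be any of $\eps,x,y$. Differentiation of the last two displays yields
\[
\partial_\lambda U=(\partial_\lambda U_\nu)(\omega),\qquad
\partial_\lambda\omega=\Theta\cdot(\partial_\lambda G_\nu)(\omega),
\]
where $\Theta=-R'(G)/(1+R'(G)G_\nu'(\omega))$ is the same for all three parameters. In particular,
\begin{equation}\label{first}
\partial_\eps U=\log\frac{\omega-x}{\omega-y},\qquad \partial_xU=-\frac{\eps}{\omega-x}.
\end{equation}
One more differentiation gives
\[
\partial_\eps^2U=\frac{\Theta\,(x-y)^2}{(\omega-x)^2(\omega-y)^2},\qquad
\partial_x\partial_yU=\frac{\Theta\,\eps(1-\eps)}{(\omega-x)^2(\omega-y)^2}.
\]
So $U$ satisfies \eqref{pde}. The coefficients of its expansion in $1/z$ give \eqref{pde} for each monomial $f$.
\end{proof}

\begin{proposition}\label{P-convex}
If $f^{(4)}\ge0$ on an interval containing $[A(\mu)+\min(x,y),B(\mu)+\max(x,y)]$, then $\eps\mapsto\Phi(\eps,x,y)$ is convex on $[0,1]$.
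\end{proposition}

\begin{proof}
In a von Neumann algebra with a faithful normal tracial state $\tau$, take a self-adjoint element $X$ with law $\mu$ and a projection $P$ of trace $\eps$ free from $X$. Put $Y=X+xP+y(1-P)$ and $S=2P-1$. For $f(t)=t^n$,
\begin{align*}
\partial_x\partial_y\Phi&=n\sum_{i+j=n-2}\tau\big(Y^iPY^j(1-P)\big)\\
&=\frac n4\sum_{i+j=n-2}\big(\tau(Y^{n-2})-\tau(Y^iSY^jS)\big).
\end{align*}
Left and right multiplication by $Y$ commute on $L^2(\tau)$. Let $\pi$ be their joint spectral measure at the unit vector $S$. Since $S^2=1$, both marginals of $\pi$ equal the law of $Y$. By linearity, for every polynomial $f$,
\[
\partial_x\partial_y\Phi=\frac14\iint\left(\frac{f''(s)+f''(t)}2-\frac{f'(s)-f'(t)}{s-t}\right)\pi(ds,dt).
\]
The integrand is nonnegative because $f''$ is convex. Now use \eqref{pde}.
\end{proof}

\begin{theorem}\label{T-rank}
The comparison \eqref{C-finite} holds for every real-rooted $p$ of degree $d$ if $q$ has a root of multiplicity at least $d-1$.
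\end{theorem}

\begin{proof}
After a translation, $q(z)=z^{d-1}(z-b)$. Set $\mu=\mu_p$. By \eqref{FF}, $p\boxplus_dq=p\cdot(1-bG_\mu)$, so for large $z$
\[
U_{\mu_{p\boxplus_dq}}(z)=U_\mu(z)+\frac1d\log(1-bG_\mu(z)).
\]
Take $x=b$, $y=0$ and $\eps=0$ in \eqref{first}. Then $\omega=1/G_\mu(z)$, and $\partial_\eps U=\log(1-bG_\mu(z))$. Comparing coefficients, we get for every polynomial $f$
\[
\int f\,d\mu_{p\boxplus_dq}=\Phi(0,b,0)+\frac1d\,\partial_\eps\Phi(0,b,0).
\]
Under the assumption of Proposition \ref{P-convex}, the right side is at most $\Phi(1/d,b,0)=\int f\,d(\mu_p\boxplus\mu_q)$. For a general test function, approximate $f^{(4)}$ uniformly on a large compact interval by polynomials that are nonnegative there, and integrate four times.
\end{proof}

Induction, together with the theorem of Soong \cite{S} quoted in the introduction, gives the following.

\begin{corollary}
If each of $q_1,\dots,q_r$ is as in Theorem \ref{T-rank}, then
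\[
\mu_{p\boxplus_dq_1\boxplus_d\dots\boxplus_dq_r}\prec\mu_p\boxplus\mu_{q_1}\boxplus\dots\boxplus\mu_{q_r}.
\]
\end{corollary}

\section{Two-point measures}

In this section we treat both conjectures together. Up to translations, a pair of two-point measures has the form
\[
\mu=(1-\alpha)\delta_0+\alpha\delta_a,\qquad \nu=(1-\beta)\delta_0+\beta\delta_b,
\]
with $a,b>0$ and $0<\alpha,\beta<1$. If $d\alpha$ and $d\beta$ are integers, so that $\mu=\mu_p$ and $\nu=\mu_q$ in degree $d$, we also allow $c=-d$ and write $\mu\oplus_{-d}\nu=\mu_{p\boxplus_dq}$.

\subsection{Reduction to the unit interval}
With rising factorials, let
\[
F_c(\xi)=\sum_{k\ge0}\frac{(c\alpha)_k(c\beta)_k}{k!\,(c)_k}\,\xi^k.
\]
For $c=-d$ the sum stops at $k=d\min(\alpha,\beta)$.

\begin{proposition}\label{P-red}
There is a probability measure $m_c$ on $[0,1]$, with mean $\alpha\beta$, such that
\begin{equation}\label{mc}
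F_c(\xi)=\exp\Big(-c\int\log(1-\tau\xi)\,m_c(d\tau)\Big).
\end{equation}
For large $z$ and $\xi=ab/((z-a)(z-b))$,
\begin{multline}\label{two-pot}
U_{\mu\oplus_c\nu}(z)=(1-\alpha-\beta)\log z+\alpha\log(z-a)+\beta\log(z-b)\\
+\int\log(1-\tau\xi)\,m_c(d\tau).
\end{multline}
If $c>0$, the restriction of $m_c$ to $(0,1)$ has a continuous density $\rho_c$. If $c=-d$, the measure is finitely supported, and we put $\rho_c=0$.
\end{proposition}

\begin{proof}
Let $c>0$, and let $V,W$ be independent beta variables with parameters $(c\alpha,c-c\alpha)$ and $(c\beta,c-c\beta)$. Their laws are the images of Bernoulli measures under $\M_c$, and $F_c(\xi)=\E(1-\xi VW)^{-c}$. By the multiplicative part of Mergny's theorem \cite{M}, the law of $VW$ is also in the image of $\M_c$. This gives \eqref{mc}.

Next, \eqref{MK} applied to $aV$ gives
\[
\E(z-aV-bW)^{-c}=\E\Big[(z-bW)^{-c}\Big(1-\frac a{z-bW}\Big)^{-c\alpha}\Big].
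\]
Substitute $\widetilde W=(z-b)W/(z-bW)$. The beta law weighted by $(z-bW)^{-c}$ becomes $z^{-c(1-\beta)}(z-b)^{-c\beta}$ times the same beta law, while
\[
1-\frac a{z-bW}=\frac{z-a}z\,(1-\xi\widetilde W).
\]
Since $\E(1-\xi W)^{-c\alpha}=F_c(\xi)$, we obtain \eqref{two-pot}.

For $c=-d$, let $J$ count the indices with $a_i=a$ and $b_{\pi(i)}=b$ in \eqref{FF}. The corresponding product is
\[
z^{d(1-\alpha-\beta)}(z-a)^{d\alpha}(z-b)^{d\beta}(1-\xi)^J,
\]
and $\E(1-\xi)^J=F_{-d}(\xi)$. The polynomial $\zeta^dF_{-d}(1/\zeta)$ is the multiplicative finite free convolution of two polynomials with roots in $\{0,1\}$. By Szeg\H{o}'s theorem (see \cite{MSS}) its roots lie in $[0,1]$. Their empirical distribution satisfies \eqref{mc} and \eqref{two-pot}. In both cases the coefficient of $\xi$ in \eqref{mc} gives the mean.

Finally, let $c>0$. As a hypergeometric function, $F_c$ continues analytically across $(1,\infty)$ from either side. So
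\[
G_{m_c}(\zeta)=\frac1\zeta-\frac1c\,\frac d{d\zeta}\log F_c(1/\zeta)
\]
continues meromorphically across $(0,1)$ from above, and any pole there has a negative residue. Such a residue would be the mass of an atom of $m_c$. Hence there are no poles, and Stieltjes inversion gives the continuous density.
\end{proof}

\subsection{A maximum principle}
For $0\le\sigma<\tau\le1$ define
\begin{equation}\label{kernel}
\begin{split}
K(\tau,\sigma)=\frac{\tau+\sigma-2\tau\sigma}{\tau-\sigma}
&=1-2\sigma+\frac{2\sigma(1-\sigma)}{\tau-\sigma}\\
&=2\tau-1+\frac{2\tau(1-\tau)}{\tau-\sigma}.
\end{split}
\end{equation}

\begin{proposition}\label{P-id}
At each $t\in(0,1)$ which is not an atom of $m_c$,
\begin{multline}\label{balance}
\iint_{\sigma<t<\tau}K(\tau,\sigma)\,m_c(d\tau)m_c(d\sigma)+\frac{t(1-t)}c\,\rho_c(t)\\
=\int_{(t,1]}(\tau+1-\alpha-\beta)\,m_c(d\tau).
\end{multline}
\end{proposition}

\begin{proof}
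Put $w=\xi F_c'/(cF_c)$. The hypergeometric equation for $F_c$ becomes
\begin{equation}\label{riccati}
w(1+w)-\xi(w+\alpha)(w+\beta)=\frac1c\big(w-(1-\xi)\xi w'\big).
\end{equation}
Let $g_\tau=\xi/(1-\tau\xi)$. By \eqref{mc}, $w=\int\tau g_\tau\,dm_c$. Using $\tau\xi g_\tau=g_\tau-g_0$ and $\int\tau\,dm_c=\alpha\beta$, we rewrite \eqref{riccati} as
\begin{multline*}
\frac12\iint(\tau+\sigma-2\tau\sigma)g_\tau g_\sigma\,dm_c\,dm_c+\frac1c\int\tau(1-\tau)g_\tau^2\,dm_c\\
=\int(\tau+1-\alpha-\beta)(g_\tau-g_0)\,dm_c.
\end{multline*}
Now $(\tau-\sigma)g_\tau g_\sigma=g_\tau-g_\sigma=\int_\sigma^\tau g_t^2\,dt$. So each side is the integral of $g_t^2$ against a finite signed measure on $[0,1]$. Expansion in $\xi$ shows that these two measures have the same moments, and hence coincide. Equality of their absolutely continuous parts is \eqref{balance} for almost every $t$.

Near a point of $(0,1)$ that is not an atom, $m_c$ has a bounded continuous density. Since $0\le K\le1/(\tau-\sigma)$, both sides of \eqref{balance} are continuous there.
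\end{proof}

\begin{proposition}\label{P-cx}
Let $c>0$, and let either $c<c'<\infty$ or $c'=-d$. Then $\int h\,dm_{c'}\le\int h\,dm_c$ for every continuous convex $h$ on $[0,1]$.
\end{proposition}

\begin{proof}
The signed measure $\lambda=m_c-m_{c'}$ has zero mass and zero mean. It suffices to show that
\[
D(t)=\int(\tau-t)_+\,\lambda(d\tau)=\int(t-\tau)_+\,\lambda(d\tau)
\]
is nonnegative on $[0,1]$. We have $D(0)=D(1)=0$, and $D''=\lambda$ on $(0,1)$ in the sense of distributions.

Suppose that $D$ attains a negative minimum at $t$. At an atom of $m_{c'}$ the derivative of $D$ jumps down, so $t$ is not an atom. Thus $D$ is $C^2$ near $t$, and
\[
\lambda([0,t))=\lambda((t,1])=0,\qquad \rho_c(t)\ge\rho_{c'}(t).
\]
In particular, $\rho_c(t)/c\ge\rho_{c'}(t)/c'$.

If $\chi\in C^2[t,1]$ is convex and nonincreasing, Taylor's formula gives
\[
\int_{(t,1]}\chi\,d\lambda=\chi'(t)D(t)+\int_t^1\chi''(u)D(u)\,du\ge\chi'(1)D(t)\ge0.
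\]
Similarly, if $\chi\in C^2[0,t]$ is convex and nondecreasing, then
\[
\int_{[0,t)}\chi\,d\lambda\ge-\chi'(0)D(t)\ge0.
\]
By \eqref{kernel}, the first inequality applies to $K(\cdot,\sigma)$ for $\sigma<t$, and the second to $K(\tau,\cdot)$ for $\tau>t$. Since
\[
m_c\otimes m_c-m_{c'}\otimes m_{c'}=\lambda\otimes m_c+m_{c'}\otimes\lambda,
\]
the left side of \eqref{balance} for $c$ is at least as large as for $c'$. However, the corresponding difference of the right sides is $D(t)<0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T-two}
If $\mu$ and $\nu$ are two-point measures, then \eqref{C-high} holds for all $0\le c<c'\le\infty$. If $p$ and $q$ each have two distinct roots, with any multiplicities, then \eqref{C-finite} holds.
\end{theorem}

\begin{proof}
In \eqref{two-pot} we have
\[
1-\tau\xi=\frac{(z-s-v_\tau)(z-s+v_\tau)}{(z-a)(z-b)},
\]
where $s=(a+b)/2$ and $v_\tau=\sqrt{(a-b)^2/4+\tau ab}$. Put $e(v)=f(s+v)+f(s-v)$. By uniqueness of logarithmic potentials, $\int f\,d(\mu\oplus_c\nu)$ equals $\int e(v_\tau)\,m_c(d\tau)$ plus a term independent of $c$.

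If $f^{(4)}\ge0$, then $e''$ is even and convex, and therefore nondecreasing on $[0,\infty)$. Hence
\[
\frac d{d\tau}\,e(v_\tau)=\frac{ab}2\int_0^1e''(rv_\tau)\,dr
\]
is nondecreasing in $\tau$. Proposition \ref{P-cx} now gives \eqref{C-high} for $0<c<c'<\infty$, and the endpoints follow by taking limits. It also gives $\mu\oplus_{-d}\nu\prec\mu\oplus_c\nu$ for every $c>0$. Letting $c\to\infty$, we obtain \eqref{C-finite}.
\end{proof}

\end{document}
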